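\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand\qfor{\;\;\text{for }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[On deficient and asymptotic values]{On deficient and asymptotic values of functions of small order: after Hayman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact answer, for meromorphic functions of regular growth, to Nevanlinna's question of when a deficient value must be an asymptotic value. If the characteristic varies regularly with order $\rho<1$, then every value of deficiency greater than $1-\cos\frac12\pi\rho$ is asymptotic. This bound is best possible for each $\rho$, and for $\rho\ge1$ no deficiency is sufficient. We also obtain the best possible rate of convergence along the path, which gives a counterpart for paths of the $\cos\pi\rho$ theorem, and we determine, up to bounded factors, the rates of growth for which all deficient values are asymptotic.
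\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Our subject is the shape of the set on which an entire or meromorphic function of small order is large. For entire functions of order less than $1/2$, the $\cos\pi\rho$ theorem shows that this set contains many circles. Rippon and Stallard \cite{RS}, extending a method of Kjellberg \cite{Kj}, showed how precisely the radii of these circles can be controlled. Here we treat the complementary question of when the set contains a path to~$\infty$.

For meromorphic functions this question has a long history; see \cite[Section~1]{H82}. We use the standard notation $T(r,f)$, $m(r,f)$, $N(r,f)$ of Nevanlinna theory \cite{GO}, and we write $f_\infty=f$ and $f_a=1/(f-a)$ for $a\in\C$. The {\it deficiency} of $a$ is
\[
\delta(a,f)=\liminf_{r\to\infty}\frac{m(r,f_a)}{T(r,f)}=1-\limsup_{r\to\infty}\frac{N(r,f_a)}{T(r,f)}.
\]
The value $a$ is {\it deficient} if $\delta(a,f)>0$, and {\it asymptotic} if $f\to a$ along a path tending to~$\infty$. By Iversen's theorem, a value taken only finitely often by a transcendental function is asymptotic, and Nevanlinna asked whether the same holds for every deficient value.

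In general it does not. Anderson and Clunie \cite{AC} showed that it does if $T(r,f)=O((\log r)^2)$, and Hayman \cite{H78} showed that no weaker upper bound is sufficient. So for faster growth some regularity is needed. In the same paper, Hayman proved that $a$ is asymptotic whenever
\begin{equation}\label{hayman}
T(r,f)-\frac12r^{1/2}\int_r^\infty\frac{N(t,f_a)}{t^{3/2}}\,dt\to\infty\;\text{ as } r\to\infty.
\end{equation}
He deduced that if $T(r,f)\sim Cr^\rho$, where $0<\rho<1/2$, then $\delta(a,f)>2\rho$ is sufficient. Anderson \cite{An} showed that every deficient value is asymptotic if $T(2r,f)\sim T(r,f)$; see also Yoshida \cite{Yo} for further work on Hayman's condition. We know of no earlier determination of the best constant for any $\rho\in(0,1)$.

We determine it here for all $\rho$. Our positive results need only a one-sided bound for the convexity of the characteristic.

\begin{definition}
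Let $\rho\ge0$. A transcendental meromorphic function $f$ is in the class $\T_\rho$ if
\begin{equation}\label{class}
\limsup_{r\to\infty}\frac{T(Kr,f)+T(r/K,f)}{T(r,f)}\le K^\rho+K^{-\rho},\qfor K>1.
\end{equation}
\end{definition}

A positive measurable function $\Phi$ is {\it regularly varying of order} $\rho$ if $\Phi(Kr)/\Phi(r)\to K^\rho$ as $r\to\infty$, for all $K>0$. If $T(r,f)$ has this property, then $f\in\T_\rho$. We put $c(0,\delta)=\delta$ and
\[
c(\rho,\delta)=\frac{\frac12\pi\rho}{\sin\frac12\pi\rho}\left(\delta-1+\cos\tfrac12\pi\rho\right),\qfor 0<\rho<1.
\]
Our main result is the following.

\begin{theorem}\label{main}
Suppose that $f\in\T_\rho$, where $0\le\rho<1$, and that
\[
\delta=\delta(a,f)>1-\cos\tfrac12\pi\rho.
\]
Then $a$ is an asymptotic value of $f$. Moreover, there is a path $\gamma$ tending to $\infty$ such that
\begin{equation}\label{rate}
\liminf_{z\to\infty,\;z\in\gamma}\frac{\log|f_a(z)|}{T(|z|,f)}\ge c(\rho,\delta).
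\end{equation}
\end{theorem}

Thus the threshold is quadratic in $\rho$ for small $\rho$, and the range of orders extends from $1/2$ to $1$. For $\rho=1/4$ the threshold is about $0.076$, in place of $1/2$. Next we show that the threshold, the rate and the range of orders are all best possible, for every regularly varying rate of growth of positive order.

\begin{theorem}\label{sharp}
Let $\Phi$ be regularly varying of order $\rho>0$, and suppose that either
\begin{itemize}
\item[(a)] $\rho<1$, $1-\cos\frac12\pi\rho\le\delta\le1$ and $c=c(\rho,\delta)$; or
\item[(b)] $\rho\ge1$, $\delta=1$ and $c=0$.
\end{itemize}
Then there is a meromorphic function $f$ with $T(r,f)\sim\Phi(r)$ and $\delta(\infty,f)=\delta$, and there are Jordan curves $\Gamma_n$, surrounding $0$ and tending to $\infty$, on which
\[
\log|f(z)|\le c\,\Phi(|z|).
\]
In particular, $\infty$ is not an asymptotic value in case~(b), or in case~(a) when $\delta=1-\cos\frac12\pi\rho$.
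\end{theorem}

These results should be compared with the meromorphic form of the $\cos\pi\rho$ theorem; see \cite[Chapter~5]{GO}. This states that if $f$ has order $\rho<1/2$ and $\delta=\delta(\infty,f)>1-\cos\pi\rho$, then
\[
\limsup_{r\to\infty}\frac{\min_{|z|=r}\log|f(z)|}{T(r,f)}\ge c(2\rho,\delta).
\]
So the best constant for paths at order $\rho$ is the constant for circles at order $\rho/2$. Our proof explains why. Every closed curve that could block a path contains a pair of points $z$ and $-z$, and a symmetric function of $f(z)$ and $f(-z)$ is a function of $z^2$.

For entire functions we obtain the following.

\begin{corollary}\label{entire}
If $f\in\T_\rho$ is entire, where $0<\rho<1$, then
\[
\log|f(z)|\ge\left(\tfrac12\pi\rho\cot\tfrac12\pi\rho-o(1)\right)T(|z|,f)
\]
as $z\to\infty$ along some path. The constant is best possible for entire functions, and for $\rho\ge1$ there is no such estimate with a positive constant.
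\end{corollary}

Although one deficiency is never enough when $\rho\ge1$, the presence of other deficient values can make a value asymptotic, whatever the order.

\begin{theorem}\label{several}
Let $f\in\T_\rho$, where $\rho>0$, and put
\[
\sigma(b)=\min\left\{\pi,\;\rho^{-1}\arccos(1-\delta(b,f))\right\},\qfor b\in\C\cup\{\infty\}.
\]
If $a$ is deficient and $2\sigma(a)+\sum_{b\ne a}\sigma(b)>\pi$, then $a$ is an asymptotic value of~$f$.
\end{theorem}

For example, if $f\in\T_\rho$ is entire and $1/2<\rho<3/2$, then every finite value of deficiency greater than $1-\cos\frac14\pi(2\rho-1)$ is asymptotic. We do not claim that this last constant is best possible.

Our remaining results concern less regular growth. Suppose that $T(2r,f)=O(T(r,f))$. Then every sequence $r_n\to\infty$ has a subsequence along which the convex functions
\begin{equation}\label{phin}
\varphi_n(t)=T(r_ne^t,f)/T(r_n,f)
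\end{equation}
converge locally uniformly on $\R$. We call the limits {\it limit functions} of $T(r,f)$.

\begin{theorem}\label{irregular}
Let $f$ be a transcendental meromorphic function with $T(2r,f)=O(T(r,f))$, and let $a$ be deficient. Then $a$ is an asymptotic value if either
\begin{itemize}
\item[(a)] $\delta(a,f)=1$ and $\limsup_{r\to\infty}T(Kr,f)/T(r,f)<K$ for some $K>1$; or
\item[(b)] no limit function of $T(r,f)$ is strictly convex on any interval.
\end{itemize}
\end{theorem}

Part~(a) applies when $T(r,f)/r^\rho$ lies between positive constants and $\rho<1$. Hayman \cite{H78} proved this for $\rho<1/2$, and by Theorem~\ref{sharp} it fails for $\rho\ge1$.

Finally, we show that Anderson's condition is necessary as well as sufficient. In the next theorem, the implication from (c) to (a) is the new part.

\begin{theorem}\label{iff}
Let $\Phi(r)$ be an increasing convex function of $\log r$ such that $\Phi(r)/\log r\to\infty$ as $r\to\infty$. The following are equivalent.
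\begin{itemize}
\item[(a)] $\Phi(2r)\sim\Phi(r)$ as $r\to\infty$.
\item[(b)] Every deficient value of $f$ is asymptotic whenever $T(r,f)/\Phi(r)$ lies between positive constants for large $r$.
\item[(c)] For some $\eps>0$, every deficient value of $f$ is asymptotic whenever $|T(r,f)/\Phi(r)-1|\le\eps$ for large $r$.
\end{itemize}
\end{theorem}

{\it Remarks}\; 1. We cannot replace the condition in (c) by $T(r,f)\sim\Phi(r)$. Indeed, let $\Phi$ equal $r^\rho$ at the points $2^n$ and be linear in $\log r$ between them. Then Theorem~\ref{irregular}, part~(b) applies whenever $T(r,f)\sim\Phi(r)$, however large $\rho$ is.

2. We do not find the exact threshold for an arbitrary irregular rate of growth, and there are irregular cases covered by \eqref{hayman} but not by our theorems.

Section~\ref{prelim} contains the results that we quote, together with two lemmas on paths. We prove Theorem~\ref{main} in Section~\ref{main-proof}, Theorem~\ref{sharp} and Corollary~\ref{entire} in Section~\ref{sharp-proof}, Theorems~\ref{several} and~\ref{irregular} in Section~\ref{comp-proof}, and Theorem~\ref{iff} in Section~\ref{iff-proof}.

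\section{Preliminary results}\label{prelim}

In proving that a value $a$ is asymptotic, we may assume that
\begin{equation}\label{normal}
a=\infty\quad\text{and}\quad f(0)=0.
\end{equation}
To arrange this, replace $f$ by $f_a$ and subtract the principal part and the constant term of its Laurent series at $0$. This changes $T$ and $N$ by $O(\log r)=o(T(r,f))$, and it changes $\log^+|f_a|$ by $O(1)$ near $\infty$. With this normalisation we write $T(r)=T(r,f)$ and $N(r)=N(r,f)$. Both functions are non-negative, increasing and convex in $\log r$.

\begin{lemma}\label{limit}
Let $f\in\T_\rho$ and $\rho'>\rho$. Then there exists $C>0$ such that, for all large $r$,
\begin{equation}\label{potter}
T(re^t)\le Ce^{\rho't}\,T(r),\qfor t\ge0.
\end{equation}
Every limit function $\varphi$ satisfies $\varphi(t)+\varphi(-t)\le2\cosh\rho t$, and its second distributional derivative is a function satisfying $0\le\varphi''\le\rho^2\varphi$.
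\end{lemma}
\begin{proof}
Choose $K$ with $K^\rho+K^{-\rho}<K^{\rho'}$. Then $T(Kr)\le K^{\rho'}T(r)$ for large $r$, which gives \eqref{potter}. Next, $\varphi(0)=1$, and \eqref{class} gives
\[
\varphi(t+s)+\varphi(t-s)-2\varphi(t)\le2(\cosh\rho s-1)\varphi(t),\qfor s,t\in\R.
\]
Taking $t=0$ gives the first inequality for $\varphi$. Dividing by $s^2$ and letting $s\to0$ gives the second.
\end{proof}

We have two ways of producing paths. The first says that closed curves are the only obstruction.

\begin{lemma}\label{path}
Let $g:\C\to(-\infty,\infty]$ be continuous, and let $r_0>0$. Suppose that every Jordan curve in $\{z:|z|>r_0\}$ that surrounds $0$ contains a point where $g>0$. Then $g>-1$ on some path tending to $\infty$.
\end{lemma}
\begin{proof}
Take a locally finite triangulation of $\C$ such that $\min\{g,1\}$ varies by less than $1$ on each closed triangle. Call a triangle {\it good} if it meets $\{z:|z|\le r_0\}$ or $\{z:g(z)>0\}$. Let $X$ be the component of the union of the good triangles that contains $0$.

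If $X$ is bounded, then it is a continuum at positive distance from the other good triangles. So there is a Jordan curve that surrounds $X$ and meets no good triangle, contrary to hypothesis. Hence $X$ is unbounded. By K\"onig's lemma, there is an infinite sequence of distinct good triangles, each meeting the next. After discarding finitely many, we have $g>-1$ on all of them, and their union contains the required path.
\end{proof}

\begin{lemma}\label{nested}
Suppose that for each large $R$ there is an unbounded component $D(R)$ of $\{z:|f(z)|>R\}$, and that $D(R')\subset D(R)$ for $R'>R$. Then $\infty$ is an asymptotic value of $f$.
\end{lemma}
\begin{proof}
For large integers $j$, choose $z_j\in D(j)$ and join $z_j$ to $z_{j+1}$ in $D(j)$. If a circle contains no pole of $f$, then $D(j)$ does not meet it for large $j$, and so lies outside it. Hence the resulting path tends to $\infty$, and $f\to\infty$ along it.
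\end{proof}

We also need four known results. The first is due to Baernstein \cite{Ba73,Ba74a}; see also \cite[Chapter~9]{H89}.

\begin{lemma}\label{star}
Let $v=u_1-u_2$, where $u_1,u_2$ are subharmonic in $\C$ and harmonic near $0$, with $u_1(0)=u_2(0)=0$. Then
\[
v^*(re^{i\theta})=\sup_{|E|=2\theta}\frac1{2\pi}\int_Ev(re^{is})\,ds+\frac1{2\pi}\int_0^{2\pi}u_2(re^{is})\,ds,
\]
where $E\subset[0,2\pi]$, is subharmonic for $r>0$, $0<\theta<\pi$, and continuous for $r>0$, $0\le\theta\le\pi$.
\end{lemma}

The second is a case of the Denjoy--Carleman--Ahlfors theorem for subharmonic functions; see \cite[Chapter~8]{H89}.

\begin{lemma}\label{DCA}
If $w_1,w_2$ are non-negative subharmonic functions in $\C$, neither identically zero, and $w_1w_2\equiv0$, then $w_1+w_2$ has order at least $1$.
\end{lemma}

The last two, due to Yulmukhametov \cite{Yu} and Clunie \cite{Cl} respectively, are used only to construct examples.

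\begin{lemma}\label{Yul}
If $u\not\equiv-\infty$ is subharmonic in $\C$ and of finite order, then there is an entire function $g$ such that $\log|g(z)|=u(z)+O(\log|z|)$ as $z\to\infty$ outside a union of open discs whose radii have finite sum.
\end{lemma}

\begin{lemma}\label{Clunie}
If $\Phi$ is as in Theorem~\ref{iff}, then there is an entire function $g$ such that $T(r,g)\sim\log\max_{|z|=r}|g(z)|\sim\Phi(r)$ as $r\to\infty$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}\label{main-proof}

We begin with two elementary lemmas.

\begin{lemma}\label{antipodal}
Every Jordan curve $\Gamma$ that surrounds $0$ contains a pair of points $\pm z_0$.
\end{lemma}
\begin{proof}
A point of $\Gamma$ of greatest modulus does not lie inside $-\Gamma$, and a point of least modulus does not lie outside $-\Gamma$. Since $\Gamma$ is connected, it meets $-\Gamma$.
\end{proof}

\begin{lemma}\label{tech}
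For $d,\eta>0$,
\[
\frac1\eta\int_0^\eta\log|d-s|\,ds\ge\max\left\{\log d-2\min\{1,\eta/d\},\;\log\eta-2\right\},
\]
and the second bound also holds for $d=0$.
\end{lemma}
\begin{proof}
The left-hand side is least when $d=\eta/2$, where it equals $\log(\eta/2)-1$. This gives the second bound, which implies the first if $\eta\ge d$. If $x=\eta/d<1$, then the left-hand side is
\[
\log d-\sum_{j=1}^\infty\frac{x^j}{j(j+1)}\ge\log d-x.\qedhere
\]
\end{proof}

Now let $f$ be as in Theorem~\ref{main}, normalised by \eqref{normal}, and put $v=\log^+|f|$ and $c=c(\rho,\delta)>0$. By \eqref{potter}, $f$ has order less than $1$. Let $h$ be the canonical product formed with the poles of $f$. Then $v+\log|h|=\max\{\log|fh|,\log|h|\}$ is subharmonic of order less than $1$, is harmonic near $0$ and vanishes at $0$. Hence
\begin{equation}\label{rep}
v(z)=\int\log|1-z/\zeta|\,d\mu(\zeta)-\int\log|1-z/\zeta|\,d\nu(\zeta),
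\end{equation}
where $\mu$ is a positive measure and $\nu$ counts the poles. By Jensen's formula,
\[
T(r)=\int\log^+\frac r{|\zeta|}\,d\mu(\zeta)\quad\text{and}\quad N(r)=\int\log^+\frac r{|\zeta|}\,d\nu(\zeta).
\]

The next lemma is the main step. The value of $v$ at the points $\pm z_0$ could be spoilt by a small amount of nearby mass, so we average over short pieces of the curve.

\begin{lemma}\label{key}
Let $\Gamma_n$ be curves containing points $\pm z_n$, where $r_n=|z_n|\to\infty$. Then
\[
\liminf_{n\to\infty}\;\max\left\{\frac{v(z)}{T(|z|)}:z\in\Gamma_n,\ \tfrac12r_n\le|z|\le2r_n\right\}\ge c.
\]
\end{lemma}
\begin{proof}
We may assume that the functions $\varphi_n$ in \eqref{phin} converge to a limit function $\varphi$. Put $\psi_n(t)=N(r_ne^t)/T(r_n)$, so that
\begin{equation}\label{psi}
0\le\psi_n\le\varphi_n\quad\text{and}\quad\limsup_{n\to\infty}\psi_n\le(1-\delta)\varphi.
\end{equation}
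Under the map $\zeta\mapsto t=\log(|\zeta|/r_n)$, the measures $\mu/T(r_n)$ and $\nu/T(r_n)$ become $d\varphi_n'$ and $d\psi_n'$. Fix $\rho'\in(\rho,1)$. By \eqref{potter} and convexity,
\begin{equation}\label{tails}
\varphi_n(t)+\varphi_n'(t)+\psi_n'(t)\le Ce^{\rho't}\quad\text{and}\quad\varphi_n'(-t)\le1/t,\qfor t>0,
\end{equation}
with $C$ independent of $n$.

Fix $\eps\in(0,1/2)$, and let $V_n$ be the maximum of $v$ on the part of $\Gamma_n$ where $||z|-r_n|\le\eps r_n$. For $0<s<\eps r_n$, the curve $\Gamma_n$ meets both of the circles $\{z:|z\mp z_n|=s\}$. We apply \eqref{rep} at a point of $\Gamma_n$ on each circle, and add, to obtain
\begin{equation}\label{two}
2V_n\ge\int\log\frac{|d_+-s|\,|d_--s|}{|\zeta|^2}\,d\mu(\zeta)-\int\log\frac{(d_++s)(d_-+s)}{|\zeta|^2}\,d\nu(\zeta),
\end{equation}
where $d_\pm=|\zeta\mp z_n|$. We estimate these two integrals in turn.

For the first, note that $d_+d_-\ge||\zeta|^2-r_n^2|$ and $d_\pm\ge||\zeta|-r_n|$. So, by Lemma~\ref{tech}, the mean of the integrand over $0<s<\eps r_n$ is at least $2\max\{-t,0\}+k_\eps(t)$, where
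\[
k_\eps(t)=\max\left\{\log(1-e^{-2|t|})-4\min\Big\{1,\frac\eps{|e^t-1|}\Big\},\;2\log\eps-2\max\{t,0\}-4\right\}.
\]
The integrand is bounded above by the $\mu$-integrable function $2\log(1+2r_n/|\zeta|)$, so Fubini's theorem applies. Thus the mean of the first integral in \eqref{two} is at least
\[
T(r_n)\left(2+\int k_\eps\,d\varphi_n'\right).
\]
The function $k_\eps$ is continuous and bounded, and is $O(e^{-t})$ as $t\to+\infty$. Hence, by \eqref{tails},
\[
\int k_\eps\,d\varphi_n'\to\int k_\eps\varphi''\,dt\;\text{ as }n\to\infty.
\]
By dominated convergence and Lemma~\ref{limit}, since $\log(1-e^{-2|t|})$ is negative and even,
\begin{align}\label{zeros}
2+\liminf_{\eps\to0}\int k_\eps\varphi''\,dt&\ge2+\rho^2\int_{-\infty}^\infty\log(1-e^{-2|t|})\cosh\rho t\,dt\notag\\
&=2-\sum_{j=1}^\infty\frac{4\rho^2}{4j^2-\rho^2}=\pi\rho\cot\tfrac12\pi\rho.
\end{align}
Here and below, expressions are interpreted by continuity when $\rho=0$.

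For the second integral, the identity $d_+^2+d_-^2=2(|\zeta|^2+r_n^2)$ gives
\[
(d_++s)(d_-+s)\le\left(\sqrt{|\zeta|^2+r_n^2}+s\right)^2.
\]
So the integrand is at most $\log(1+e^{-2t})+2\eps\min\{1,e^{-t}\}$. Since the second derivative of $\log(1+e^{-2t})$ is $1/\cosh^2t$, it follows from \eqref{tails} that the second integral is at most
\[
T(r_n)\left(\int_{-\infty}^\infty\frac{\psi_n(t)}{\cosh^2t}\,dt+C'\eps\right),
\]
where $C'$ is independent of $n$ and $\eps$. By \eqref{psi}, \eqref{tails}, Fatou's lemma and Lemma~\ref{limit},
\begin{equation}\label{poles}
\limsup_{n\to\infty}\int_{-\infty}^\infty\frac{\psi_n(t)}{\cosh^2t}\,dt\le(1-\delta)\int_{-\infty}^\infty\frac{\cosh\rho t}{\cosh^2t}\,dt=\frac{(1-\delta)\pi\rho}{\sin\frac12\pi\rho}.
\end{equation}

Combining \eqref{two}, \eqref{zeros} and \eqref{poles}, we obtain
\[
\liminf_{\eps\to0}\,\liminf_{n\to\infty}\frac{V_n}{T(r_n)}\ge c.
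\]
Finally, the maximum in the statement of the lemma is at least $V_n/T((1+\eps)r_n)$. Also $T((1+\eps)r_n)/T(r_n)\to\varphi(\log(1+\eps))$ as $n\to\infty$, and this limit tends to $1$ as $\eps\to0$. The lemma follows.
\end{proof}

To finish the proof, let $\beta(r)$ be the infimum of
\[
\max\{v(z)/T(|z|):z\in\Gamma,\ \tfrac12r\le|z|\le2r\}
\]
over all curves $\Gamma$ that contain a pair of points $\pm z_0$ with $|z_0|=r$. By Lemma~\ref{key}, $\liminf_{r\to\infty}\beta(r)\ge c$. So there is a continuous function $\eta(s)$, tending to $0$ as $s\to\infty$, such that
\[
\beta(r)>c-\eta(s),\qfor r\ge\tfrac12s\text{ and all large }s.
\]
By Lemma~\ref{antipodal}, the function $g(z)=v(z)-(c-\eta(|z|))T(|z|)$ satisfies the hypothesis of Lemma~\ref{path} for large $r_0$. Hence $g>-1$ on a path tending to $\infty$. Since $c>0$, this gives \eqref{rate}, and Theorem~\ref{main} is proved.

{\it Remark}\; The estimates \eqref{zeros} and \eqref{poles} are the classical ones for a function with positive zeros and negative poles \cite[Chapter~5]{GO}, applied in the variable $z^2$. The new ingredient is their combination with Lemma~\ref{antipodal}.

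\section{Proofs of Theorem~\ref{sharp} and Corollary~\ref{entire}}\label{sharp-proof}

As in Kjellberg's method \cite{Kj,RS}, we first construct subharmonic functions and then approximate them. We also use the familiar device of letting the angular distribution of the zeros and poles change slowly with the radius.

Call a real function $P(s,\theta)$ {\it admissible} if it has period $2$ in $s$ and $2\pi$ in $\theta$, its mean $\overline P$ with respect to $\theta$ is independent of $s$, and near each point it is the maximum of finitely many smooth functions $p$ satisfying $p_{\theta\theta}+\rho^2p=0$.

\begin{lemma}\label{realise}
Let $\Phi$ be regularly varying of order $\rho>0$, and let $P\ge Q$ be admissible, with $\overline P=1$. Suppose that $P-Q\le c$ on a closed curve that winds once around the cylinder $\R\times(\R/2\pi\mathbb Z)$. Then there is a meromorphic function $f$ such that
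\[
T(r,f)\sim\Phi(r)\quad\text{and}\quad N(r,f)=(\overline Q+o(1))\Phi(r)\;\text{ as }r\to\infty,
\]
and $\log|f(z)|\le c\,\Phi(|z|)$ on a sequence of Jordan curves surrounding $0$ and tending to~$\infty$.
\end{lemma}
\begin{proof}
Write $z=e^{t+i\theta}$ and $\phi(t)=\Phi(e^t)$. By Karamata's theorem, $\rho\int_{t_0}^t\phi\sim\phi(t)$. Making this replacement three times, we may assume that $\phi$ is $C^2$, with $\phi'/\phi\to\rho$ and $\phi''/\phi\to\rho^2$.

By periodicity, $P$ and $Q$ are described by finitely many functions $p$ and their translates, each used on a compact set. So there is a continuous function $\eps(t)\ge1/t$, tending to $0$, such that for all these $p$,
\[
(\partial_t^2+\partial_\theta^2)\big(\phi(t)p(\sqrt t,\theta)\big)\ge-\eps(t)\phi(t),\qfor t\ge t_1.
\]
Put $\chi(t)=\int_{t_1}^t(t-x)\eps(x)\phi(x)\,dx$. Then $\chi=o(\phi)$ and $\phi(t)/t=O(\chi(t))$, and the functions
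\[
\phi(t)P(\sqrt t,\theta)+\chi(t)\quad\text{and}\quad\phi(t)Q(\sqrt t,\theta)+2\chi(t)
\]
are subharmonic for $t>t_1$. To each we add $C(t-t_1-2)$, with $C$ so large that the sum is negative for $t=t_1+1$ and positive for $t=t_1+3$. We replace the sum by its positive part between these circles, and by $0$ inside them. This gives two subharmonic functions of finite order in~$\C$.

By Lemma~\ref{Yul}, there are entire functions $g$ and $h$ such that
\begin{equation}\label{gh}
\log|g|=\phi P+\chi+O(t)\quad\text{and}\quad\log|h|=\phi Q+2\chi+O(t)
\end{equation}
outside a union $E$ of open discs whose radii have finite sum. We may assume that $E$ contains all the zeros $a_j$ of $h$. Multiplying $h$ by $\prod(z-a_j')/(z-a_j)$, where $|a_j'-a_j|\le2^{-j-1}\operatorname{dist}(a_j,\C\setminus E)$, preserves \eqref{gh}. So we may also assume that $g$ and $h$ have no common zeros. Put $f=g/h$.

If $\{z:|z|=r\}$ does not meet $E$, then \eqref{gh}, Jensen's formula and the inequality $P\ge Q$ give
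\[
N(r,f)=(\overline Q+o(1))\Phi(r)\quad\text{and}\quad m(r,f)=(1-\overline Q+o(1))\Phi(r).
\]
The excluded values of $r$ have finite measure, so by monotonicity the required estimates for $N$ and $T$ hold without exception.

The translates of the given curve by multiples of $2$ in $s$ correspond, under $s=\sqrt t$, to closed curves $\gamma_n$ that wind once around $0$ and tend to $\infty$. The projections of $E$ on the axes have finite measure, so there is a grid of horizontal and vertical lines, with bounded mesh, that avoids $E$. For large $n$ we can deform $\gamma_n$ into this grid, moving points a bounded distance. The resulting curve contains a Jordan curve $\Gamma_n$ surrounding $0$. Since $P-Q$ is Lipschitz, we have $P-Q\le c+O(e^{-t})$ on $\Gamma_n$. Hence, on $\Gamma_n$ for large $n$,
\[
\log|f|\le c\phi+O(e^{-t}\phi)-\chi+O(t)\le c\phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
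In case~(a), let $k$ be the $2\pi$-periodic function given by
\[
k(\theta)=B\cos\rho(\pi-\theta),\qfor0\le\theta\le2\pi,\quad\text{where }B=\frac{\pi\rho}{\sin\pi\rho}.
\]
Then $k$ is even, has mean $1$ and increases on $[0,\pi]$. Near $0$ it is the maximum of the two functions $B\cos\rho(\pi\pm\theta)$. Put
\[
P=\tfrac12\big(k(\theta-\alpha)+k(\theta+\alpha)\big)\quad\text{and}\quad Q=(1-\delta)\big(\lambda k(\theta)+(1-\lambda)k(\theta-\pi)\big).
\]
These correspond to zeros on the rays $\arg z=\pm\alpha$ and poles on the real axis. Let $\alpha_0=\min\{\pi,\rho^{-1}\arccos(1-\delta)\}$, so that $\alpha_0\ge\pi/2$. Let $(\alpha(s),\lambda(s))$ be smooth with period $2$, tracing the polygonal arc with successive vertices
\[
(\alpha_0,1),\quad(\tfrac12\pi,1),\quad(\tfrac12\pi,0),\quad(\pi-\alpha_0,0)
\]
for $0\le s\le1$, and retracing it for $1\le s\le2$. Then $P$ and $Q$ are admissible, with $\overline P=1$ and $\overline Q=1-\delta$. The function $H=P-Q$ is even in $\theta$. We claim that
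\begin{equation}\label{Hclaim}
H\ge0\text{ everywhere},\quad\text{and}\quad H\le c\text{ when }\theta=\pm\alpha.
\end{equation}

On the first side of the arc, $\lambda=1$ and $\pi/2\le\alpha\le\alpha_0$. Here
\begin{equation}\label{short}
H=B(\cos\rho\alpha-1+\delta)\cos\rho(\pi-\theta)\ge0,\qfor\alpha\le\theta\le\pi.
\end{equation}
For $0\le\theta\le\alpha$, the function $P=B\cos\rho(\pi-\alpha)\cos\rho\theta$ is decreasing and $Q$ is non-decreasing, so $H\ge0$ there too. At $\theta=\alpha$ we have
\[
H=\tfrac12\big(k(0)+k(2\alpha)\big)-(1-\delta)k(\alpha).
\]
This decreases with $\alpha$ on $[\pi/2,\pi]$, and by \eqref{short} it equals $c(\rho,\delta)$ when $\alpha=\pi/2$. So \eqref{Hclaim} holds on the first side. It holds on the third side by the symmetry $\theta\mapsto\pi-\theta$, and then on the second because $H$ is affine in $\lambda$.

When $s=0$, either $\alpha_0=\pi$, or $H=0$ on the arc $\alpha_0\le\theta\le2\pi-\alpha_0$, by \eqref{short}. The symmetric statement holds when $s=1$. So we can join the curves $\theta=\pm\alpha(s)$, $0\le s\le1$, through $\theta=\pi$ at $s=0$ and through $\theta=0$ at $s=1$. This gives a closed curve, winding once around the cylinder, on which $H\le c$. Now apply Lemma~\ref{realise}.

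In case~(b), let $b$ be $2\pi$-periodic, with $b(\theta)=\pi\rho\cos\rho\theta$ for $|\theta|\le\pi/(2\rho)$ and $b=0$ on the rest of $[-\pi,\pi]$. Take
\[
P=\lambda b(\theta)+(1-\lambda)b(\theta-\pi)\quad\text{and}\quad Q=0,\quad\text{where }\lambda=\cos^2\tfrac12\pi s.
\]
Then $\overline P=1$. Also $P$ vanishes on the lines $\theta=\pm\pi/2$, on the left half-circle at $s=0$ and on the right half-circle at $s=1$. So Lemma~\ref{realise} applies with $c=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{entire}]
The estimate is Theorem~\ref{main} with $\delta=1$. For the other statements, carry out the construction above with $\delta=1$, so that $Q=0$. By \eqref{gh}, the entire function $g$ satisfies $T(r,g)\sim\Phi(r)$, and $\log|g(z)|\le(c+o(1))\Phi(|z|)$ on the curves $\Gamma_n$. Every path to $\infty$ meets all but finitely many of these curves.
\end{proof}

\section{Proofs of Theorems~\ref{several} and~\ref{irregular}}\label{comp-proof}

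In both proofs we show that a single component of $\{z:|f(z)|>R\}$ dominates on all large circles, and then apply Lemma~\ref{nested}. We assume \eqref{normal} and take $R\ge1$. Only finitely many components meet any given disc.

If $G$ is a union of components, let $v_G$ equal $\log|f/R|$ in $G$ and $0$ elsewhere. Then $v_G$ is subharmonic except at the poles in $G$. Its Riesz charge is $\mu_G-\nu_G$, where $\mu_G\ge0$ and $\nu_G$ counts these poles. Both measures are additive in $G$. When $G$ is the union of all the components, their integrated counting functions are $T(r,f/R)=T(r)+O(1)$ and $N(r)$.

The next lemma is a form of Baernstein's spread relation \cite{Ba73} for a single component, and we prove it by his method; compare also his results on longest arcs \cite{Ba74b}.

\begin{lemma}\label{spread}
Let $f\in\T_\rho$, where $\rho>0$, and let $0<\theta<\sigma=\sigma(\infty)$. For all large $r$, some component of $\{z:|f(z)|>R\}$ meets $\{z:|z|=r\}$ in a set of angular measure greater than $2\theta$.
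\end{lemma}
\begin{proof}
For each component $D$, define $v_D^*$ as in Lemma~\ref{star}, with $u_2$ having Riesz measure $\nu_D$. The locally finite sum $S=\sum_Dv_D^*$ is subharmonic in the upper half-plane, with $S(r)=N(r)$ and $S(z)\le T(|z|)$. If the conclusion fails along a sequence $r_n\to\infty$, then
\begin{equation}\label{full}
S(r_ne^{i\theta})=T(r_n,f/R)\sim T(r_n).
\end{equation}
We may assume that $\varphi_n\to\varphi$.

Note that $\rho\sigma\le\pi/2$ and $1-\delta(\infty,f)\le\cos\rho\sigma$. Let $P_0(t)$ and $P_1(t)$ be the Poisson kernels at $i\theta$ for the lower and upper sides of the strip $\{0<\operatorname{Im}w<\sigma\}$. They are positive, even and $O(e^{-2\rho|t|})$, and
\[
\int P_0(t)\cosh\rho t\,dt=\frac{\sin\rho(\sigma-\theta)}{\sin\rho\sigma},\qquad\int P_1(t)\cosh\rho t\,dt=\frac{\sin\rho\theta}{\sin\rho\sigma}.
\]
By \eqref{potter} with $\rho'<2\rho$, and the Phragm\'en--Lindel\"of principle,
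\[
S(r_ne^{i\theta})\le\int\big(P_0(t)N(r_ne^t)+P_1(t)T(r_ne^t)\big)\,dt.
\]
So Fatou's lemma and Lemma~\ref{limit} give
\[
\limsup_{n\to\infty}\frac{S(r_ne^{i\theta})}{T(r_n)}\le\frac{\cos\rho\sigma\sin\rho(\sigma-\theta)+\sin\rho\theta}{\sin\rho\sigma}=\cos\rho(\sigma-\theta)<1,
\]
which contradicts \eqref{full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}]
Choose finitely many distinct deficient values $b_j\ne a$, possibly none, and positive numbers $\theta<\sigma(a)$ and $\theta_j<\sigma(b_j)$, such that $2\theta+\sum\theta_j>\pi$. Choose disjoint neighbourhoods of $a$ and of the $b_j$. By Lemma~\ref{spread}, applied to the normalised form of $f_{b_j}$, the function $f$ maps a subset of angular measure greater than $2\theta_j$ of each large circle into the neighbourhood of $b_j$.

Now normalise at $a$, and let $R$ be large. Then $\{z:|f(z)|>R\}$ meets each large circle in angular measure at most $2\pi-2\sum\theta_j<4\theta$. So, by Lemma~\ref{spread}, exactly one component meets the circle in angular measure greater than $2\theta$. The angular measure of an open set is lower semicontinuous in $r$, so this component is locally independent of $r$. It is therefore a single unbounded component $D(R)$, for all large $r$. The same uniqueness shows that $D(R')\subset D(R)$ for $R'>R$, and Lemma~\ref{nested} applies.
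\end{proof}

\begin{proof}[Proof of Theorem~\ref{irregular}]
Let $m_G(r)$ be the mean of $v_G$ on $\{z:|z|=r\}$. We claim that, with $D$ ranging over the components,
\begin{equation}\label{dominant}
\max_Dm_D(r)\sim m(r,f/R)\;\text{ as }r\to\infty.
\end{equation}
We use the standard method of passing to limits of rescaled functions. If \eqref{dominant} fails, then there exist $\eta\in(0,1/3)$ and $r_n\to\infty$ such that each component contributes at most the proportion $1-\eta$ of $m(r_n,f/R)$. So we can divide the components into two unions $G_{1,n}$ and $G_{2,n}$, each contributing at least the proportion $\eta$.

The non-negative functions $v_{G_{j,n}}(r_nz)/T(r_n)$ are locally bounded in $L^1$, and their Riesz charges have locally bounded variation, because $T(2r)=O(T(r))$. After passing to a subsequence, they converge in $L^1_{\rm loc}(\C)$ and almost everywhere to functions $w_j\ge0$, $j=1,2$, with $w_1w_2=0$ almost everywhere. Their circular means are differences of locally bounded convex functions of $\log|z|$, so we may assume that these converge locally uniformly, and also that $\varphi_n\to\varphi$. The limits of the means are at least $\eta\,\delta(\infty,f)$ at $|z|=1$. Hence neither $w_j$ vanishes almost everywhere in any annulus centred at $0$ and lying sufficiently close to the unit circle.

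In case~(a), the negative parts of the charges tend to $0$, so we may take $w_1$ and $w_2$ to be subharmonic in $\C$. If $w_1(z)>0$, then $w_1>0$ on a set of density $1$ at $z$, and similarly for $w_2$. Hence $w_1w_2\equiv0$. The growth hypothesis gives \eqref{potter} for some $\rho'<1$, so $w_1+w_2$ has order less than $1$. This contradicts Lemma~\ref{DCA}.

In case~(b), $\varphi$ is affine on some interval arbitrarily close to $0$. In the corresponding annulus the positive parts of the charges tend to $0$, so we may take $w_1$ and $w_2$ to be superharmonic there. By the minimum principle, both are positive throughout the annulus, which is again a contradiction. This proves \eqref{dominant}.

Each $m_D$ is continuous, so the component that contributes more than half of $m(r,f/R)$ is the same for all large $r$. Call it $D(R)$. It is unbounded, and $m_{D(R)}(r)\sim m(r,f)$. If $R'>R$, then the component $D$ at level $R$ that contains $D(R')$ satisfies $m_D(r)\ge(1-o(1))m(r,f)$, so $D=D(R)$. Now apply Lemma~\ref{nested}.
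\end{proof}

\section{Proof of Theorem~\ref{iff}}\label{iff-proof}

Suppose that (a) holds and that $f$ is as in (b). Then $\limsup_{r\to\infty}T(Kr,f)/T(r,f)\le C$, with $C$ independent of $K$. By convexity, for large $r$,
\[
T(2r,f)-T(r,f)\le\frac{\log2}{\log K}\,T(Kr,f),\qfor K>2.
\]
Hence $T(2r,f)\sim T(r,f)$, so $f\in\T_0$ and Theorem~\ref{main} applies. Thus (a) implies (b), and clearly (b) implies (c).

Now suppose that (a) is false. We shall start from an entire function and multiply it by rational functions that make it small on a sequence of closed curves. These curves are not circles centred at $0$, so the function stays large on a fixed proportion of every such circle.

{\bf Step 1: the radii.} Put $\phi(t)=\Phi(e^t)$, let $\phi'$ be the right derivative, and fix $t_0$ with $\phi(t_0)>0$. Since (a) is false, $L=\limsup_{t\to\infty}\phi'(t)/\phi(t)>0$. We claim that there exist $t_n\to\infty$, positive integers $p_n$ and $k$, and $b>0$, such that, with $A_n=\phi(t_n)$ and $x=p_n(t-t_n)$,
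\begin{equation}\label{lower}
\phi(t)\ge\begin{cases}A_ne^{kx},&t_0\le t\le t_n,\\A_n(1+bx),&t\ge t_n.\end{cases}
\end{equation}
If $L<\infty$, take $p_n=1$, $b=L/2$ and $k\ge\sup_{t\ge t_0}\phi'/\phi$, and choose $t_n$ with $\phi'(t_n)\ge b\phi(t_n)$. If $L=\infty$, let $t_n$ be the least $t\ge t_0$ with $\phi'(t)\ge n\phi(t)$, and take $p_n=n$ and $k=b=1$. In either case, the first inequality follows by integrating $\phi'/\phi$ and the second by convexity.

{\bf Step 2: a rational function.} The map $M(\zeta)=8\zeta/(4\zeta+3)$ takes the circle $\gamma=\{\zeta:|\zeta-\frac14|=\frac12\}$ onto the unit circle, with $M(0)=0$ and $M(\infty)=2$. Since $\gamma$ is not centred at $0$, we can fix $\tau<1$ so close to $1$ that
\[
Y=\{\zeta:|M(\zeta)|\le\tau^2\text{ or }|M(\zeta)|\ge\tau^{-2}\}
\]
contains $\infty$ and at least half of every circle centred at $0$. Put
\[
W(\zeta)=1-\frac1{(1+(\tau/M(\zeta))^d)(1+(\tau M(\zeta))^d)}.
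\]
For large $d$, we have $|W-1|\le4|M/\tau|^d$ where $|M|\le\tau^2$, and $|W-1|\le4\tau^d$ where $|M|\ge\tau^{-2}$. Also $W\to0$ on $\gamma$ as $d\to\infty$. So we can fix $d$ such that
\begin{equation}\label{W}
|W|\le1/e\;\text{ on }\gamma\quad\text{and}\quad|W(\zeta)-1|\le\tfrac1{16}\min\{1,|\zeta|^{k+1}\}\;\text{ on }Y.
\end{equation}

{\bf Step 3: the product.} Let $\eps>0$, $r_n=e^{t_n}$ and
\[
F_n(z)=W\big((z/r_n)^{p_n}\big)^{q_n},
\]
where $q_n$ is an integer with $2\eps A_n\le q_n\le3\eps A_n$, and $n$ is large. By \eqref{lower} and \eqref{W}, $F_n\to1$ locally uniformly in $\C$ and, for $r\ge e^{t_0}$,
\begin{equation}\label{half}
\log|F_n|\ge-\tfrac38\eps\Phi(r)\;\text{ on at least half of }\{z:|z|=r\}.
\end{equation}
Also, $T(e^x,W)$ is $O(e^{kx})$ for $x\le0$ and $O(1+x)$ for $x\ge0$. So \eqref{lower} gives
\begin{equation}\label{TF}
T(r,F_n)=q_nT((r/r_n)^{p_n},W)\le C\eps\Phi(r),\qfor r\ge e^{t_0},
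\end{equation}
where $C$ is independent of $n$ and $\eps$.

Each $F_n$ is rational with $F_n(\infty)\ne0,\infty$, and $\log r=o(\Phi(r))$. We can therefore pass to a subsequence and choose radii $s_n$ inductively, as follows. First take $s_n>r_{n-1}$ so large that, for $|z|=r\ge s_n$,
\[
\sum_{j<n}\big(T(r,F_j)+\big|\log|F_j(z)|\big|\big)\le\Phi(r)/n.
\]
Then choose the next term so that $r_n>4s_n$ and $|F_n(z)-1|\le2^{-n}$ for $|z|\le s_n$.

By Lemma~\ref{Clunie}, there is an entire function $g$ with $T(r,g)\sim\log\max_{|z|=r}|g(z)|\sim\eps\Phi(r)$. In particular, $\log|g|\ge\frac78\eps\Phi(r)$ on all but a proportion $o(1)$ of $\{z:|z|=r\}$. Put $f_1=g\prod_nF_n$. For $s_n\le r\le s_{n+1}$, the factors $F_j$ with $j\ne n$ contribute $o(\Phi(r))$ both to $\log|f_1|$ and to its characteristic. So \eqref{half} and \eqref{TF} give
\begin{equation}\label{f1}
m(r,f_1)\ge(\tfrac14\eps-o(1))\Phi(r)\quad\text{and}\quad T(r,f_1)\le(C+1+o(1))\eps\Phi(r).
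\end{equation}
The set $\Gamma_n=\{z:(z/r_n)^{p_n}\in\gamma\}$ is a Jordan curve that surrounds $0$ and lies in $\{z:\frac14r_n\le|z|\le r_n\}$. On $\Gamma_n$, for large $n$,
\[
\log|f_1|\le(\eps+o(1))A_n-q_n<0.
\]

{\bf Step 4: adjusting the characteristic.} Choose distinct non-zero points $z_j$, not on any $\Gamma_n$, such that $\lfloor\phi'(\log r)\rfloor$ of them lie in $\{z:|z|\le r\}$ for all large $r$. Put $f_2(z)=\sum c_j/(z-z_j)$. If the numbers $c_j>0$ are small enough, then $|f_2|\le1$ on every $\Gamma_n$ and the circular means of $|f_2|^{1/2}$ are bounded. Hence
\[
m(r,f_2)=O(1)\quad\text{and}\quad T(r,f_2)=\Phi(r)+O(\log r).
\]

Let $f=f_1+f_2$. By \eqref{f1}, $|T(r,f)/\Phi(r)-1|\le(C+2)\eps$ for large $r$, and $\delta(\infty,f)>0$. But $|f|\le2$ on $\Gamma_n$ for large $n$, so $\infty$ is not an asymptotic value. Since $\eps$ is arbitrary, (c) is false, and Theorem~\ref{iff} is proved.

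\end{document}
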